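\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=32mm,outer=32mm,top=28mm,bottom=28mm]{geometry}

\def\div{{\rm div}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{Stability of traveling waves in a free boundary model of cell motility via the force--velocity relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Rybalko and Berlyand on the spectrum of slow traveling waves in a two-dimensional Hele-Shaw/Keller-Segel model of a crawling cell. We embed the resting and the moving cells into one family of cells pulled by an external force. Differentiating this family produces a triangular $3\times3$ matrix whose diagonal contains the eigenvalue that decides stability. The asymptotic formula for this eigenvalue then follows from the chain rule, with a smaller error term than before. No expansion of eigenvectors and no analysis of the adjoint operator is needed.
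\end{abstract}

\section{Introduction}

A keratocyte on a flat substrate typically either rests or crawls with constant shape and speed. Recho, Putelat and Truskinovsky \cite{RPT} showed, in a 1D free boundary model, that contraction by myosin motors suffices to pass from the first state to the second. Traveling waves in a related 2D model were found in \cite{BFR}. This work concerns the 2D model of Rybalko and Berlyand \cite{RB}, where traveling waves bifurcate from resting disks at a critical value $M_0$ of the total myosin mass.

The main theorem of \cite{RB} (Theorem 7.3; we use the numbering of the arXiv version) describes the spectrum of the linearization $\cA(V)$ around the wave of small velocity $V$. Five eigenvalues are close to zero. Four of them vanish, and the fifth is
\[
\lambda(V)=-\frac{dE}{dM}\Big|_{M=M_0}V M'(V)\,(1+O(V)).
\]
Here $M(V)$ is the myosin mass of the wave, and $E$ is the eigenvalue of the resting disk that changes sign at $M_0$. Of the remaining eigenvalues at most one is unstable, and none is if the membrane is stiff enough.

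The proof in \cite{RB} constructs an approximate eigenvector from a four term ansatz and a solvability condition at order $V^5$. To justify it, one expands a generalized eigenvector of the adjoint operator that blows up as $V\to0$. The companion paper \cite{SRB} relies on the same ansatz, and we know of no other proof. Later works treat nonlinear stability in 1D \cite{BST} and the type of the bifurcation under nonlinear diffusion \cite{BKL}.

Our argument runs as follows. We prescribe both the mass $M$ and the velocity $V$, and ask which external force $f(M,V)$ sustains this motion. The implicit function theorem answers this question. The resting disks and the traveling waves are the two curves that make up the set $f=0$. On this set the shift of the cell and its derivatives in $V$ and $M$ provide a basis of the critical subspace of symmetric perturbations. In this basis the linearized operator is triangular, with diagonal
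\[
0,\qquad a\,\partial_Vf,\qquad 0,
\]
where $a(M,V)$ is smooth. Thus $E$ and $\lambda(V)$ are the restrictions of one function, $a\,\partial_Vf$, to the two curves. Comparing them gives the formula, and $a$ never has to be computed.

Section \ref{sec:model} contains the differentiation identity. In Section \ref{sec:disk} we find the spectrum of the disk from one scalar dispersion relation. Section \ref{sec:bif} constructs $f$, and Section \ref{sec:res} shows that perturbation theory applies. The main result is Theorem \ref{thm:main}. It contains the theorem of \cite{RB}, improves $O(V)$ to $O(V^2)$, and says exactly when the additional unstable eigenvalue occurs.

The model, the quantities $E$ and $F$, the vectors $W_1,\dots,W_4$ and the mass functional are taken from \cite{RB}, but no result of that paper is used. The formula for $\lambda(V)$ has the form of the exchange of stability principle of Crandall and Rabinowitz \cite{CR}, who also differentiate along the bifurcating branch. That a simple critical eigenvalue is a smooth multiple of the derivative of the reduced bifurcation function is classical \cite[Ch.~I, \S4]{GS}. These results do not apply directly, since here zero is an eigenvalue of multiplicity five with Jordan blocks, but we borrow their mechanism. Force--velocity relations of 1D active gels were studied for their own sake in \cite{RT}. Our contribution is to use such a relation as the reduced function. This works because the force respects both translation invariance and conservation of mass.

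\section{The model and its linearization}\label{sec:model}

The cell occupies a planar domain $\Omega(t)$ with outward normal $\nu$, curvature $\kappa$ and normal velocity $V_\nu$. The myosin density $m>0$ and the flow potential $\phi$ satisfy
\begin{equation}\label{model}
\begin{gathered}
\partial_tm=\Delta m-\div(m\nabla\phi),\qquad \Delta\phi+m=\zeta\phi\qquad\text{in }\Omega(t),\\
\partial_\nu m=0,\qquad V_\nu=\partial_\nu\phi,\qquad \zeta\phi=p_*(|\Omega(t)|)-\gamma\kappa\qquad\text{on }\partial\Omega(t).
\end{gathered}
\end{equation}
Here $\zeta,\gamma>0$, and $p_*$ is a smooth function of the area (affine in \cite{RB}).

A \emph{loaded wave} with velocity $\mathbf V\in\mathbb R^2$ and force $f\in\mathbb R$ is a smooth solution $(n,\Phi,\Omega)$ of
\begin{equation}\label{wave}
\begin{gathered}
\div(\nabla n-n\nabla\Phi+n\mathbf V)=0,\qquad \Delta\Phi+n=\zeta\Phi\qquad\text{in }\Omega,\\
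\partial_\nu n=0,\qquad \partial_\nu\Phi=\mathbf V\cdot\nu,\qquad \zeta(\Phi-f\nu_x)=p_*(|\Omega|)-\gamma\kappa\qquad\text{on }\partial\Omega.
\end{gathered}
\end{equation}
The traveling waves of \eqref{model} are the loaded waves with $f=0$. For $\mathbf V=(V,0)$ put $\psi=\Phi-Vx$, so that $\partial_\nu\psi=0$. The equations for $n$ then say that $\div(e^\psi\nabla(ne^{-\psi}))=0$ with zero flux, that is,
\begin{equation}\label{density}
n=Me^{\psi}\Big/\int_\Omega e^\psi\,dxdy,
\end{equation}
where $M$ is the total myosin mass.

Given such a wave, define for functions $\rho$ on $\partial\Omega$
\[
\cB\rho=\rho\,\partial^2_{\nu\nu}\psi-\rho'\,\partial_\tau\psi,\qquad
\cS\rho=V\nu_x\rho-\frac\gamma\zeta(\rho''+\kappa^2\rho)-\frac{p_*'(|\Omega|)}{\zeta}\int_{\partial\Omega}\rho\,ds,
\]
where $\tau=(-\nu_y,\nu_x)$ and primes on $\rho$ denote arc length derivatives. The operator studied in \cite{RB} acts in $H=L^2(\Omega)\times L^2(\partial\Omega)$ by
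\begin{equation}\label{A}
\begin{gathered}
\cA(m,\rho)=\bigl(\div(\nabla m-m\nabla\psi-n\nabla\phi),\ \partial_\nu\phi+\cB\rho\bigr),\\
\text{where}\quad \Delta\phi+m=\zeta\phi\ \text{ in }\Omega,\qquad \phi=-\cS\rho\ \text{ on }\partial\Omega.
\end{gathered}
\end{equation}
Its domain consists of the pairs $(m,\rho)\in H^2(\Omega)\times H^3(\partial\Omega)$ with $\partial_\nu m+n\cB\rho=0$. For $f=0$ this is the linearization of \eqref{model} in the moving frame, $\rho$ being the normal displacement of the boundary. For $f\ne0$ we keep the same formulas. By the divergence theorem,
\begin{equation}\label{mass}
\cM\circ\cA=0,\qquad\text{where}\quad \cM(m,\rho)=\int_\Omega m\,dxdy+\int_{\partial\Omega}n\rho\,ds.
\end{equation}

Let $\eta$ solve $\Delta\eta=\zeta\eta$ in $\Omega$, $\eta=\nu_x$ on $\partial\Omega$, and set
\begin{equation}\label{vectors}
W_1=(-\partial_xn,\nu_x),\qquad W_3=(-\partial_yn,\nu_y),\qquad Z=(\div(n\nabla\eta),-\partial_\nu\eta).
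\end{equation}
The functional $\cM$ vanishes on these three vectors.

\begin{lem}\label{lem:var}
Let a smooth one-parameter family of loaded waves pass through a wave with $\mathbf V=(V,0)$ and $f=0$. Denote derivatives in the parameter at this wave by dots, let $\rho$ be the normal velocity of the boundary, and put $U=(\dot n,\rho)$. Then $U$ is in the domain of $\cA$, and
\begin{equation}\label{key}
\cA U=\dot{\mathbf V}_xW_1+\dot{\mathbf V}_yW_3+\dot fZ,\qquad \cM(U)=\dot M.
\end{equation}
\end{lem}

\begin{proof}
A normal displacement $\rho$ changes $\nu$, $\kappa$ and $|\Omega|$ at the rates $-\rho'\tau$, $-\rho''-\kappa^2\rho$ and $\int\rho\,ds$. Also $\partial_\tau n=n\partial_\tau\psi$ and $\partial^2_{\nu\nu}n=n\partial^2_{\nu\nu}\psi$ on $\partial\Omega$, by \eqref{density}. So the derivative of \eqref{wave} is
\begin{equation}\label{var}
\begin{gathered}
\div(\nabla\dot n-\dot n\nabla\psi-n\nabla\dot\Phi)=-\dot{\mathbf V}\cdot\nabla n,\qquad \Delta\dot\Phi+\dot n=\zeta\dot\Phi\qquad\text{in }\Omega,\\
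\partial_\nu\dot n+n\cB\rho=0,\qquad \partial_\nu\dot\Phi+\cB\rho=\dot{\mathbf V}\cdot\nu,\qquad \dot\Phi=-\cS\rho+\dot f\nu_x\qquad\text{on }\partial\Omega.
\end{gathered}
\end{equation}
Hence the potential that \eqref{A} assigns to $U$ is $\phi=\dot\Phi-\dot f\eta$, which gives the first identity. The second is the derivative of $M=\int_\Omega n\,dxdy$.
\end{proof}

Below, the words \emph{even} and \emph{odd}, applied to functions of $(x,y)$ and to pairs $(m,\rho)$, refer to the reflection $y\mapsto-y$.

\section{Spectral analysis of radial stationary solutions}\label{sec:disk}

The disk $B_R$ is stationary if $n=\zeta\Phi=\Lambda(R):=p_*(\pi R^2)-\gamma/R$. Its mass is $M_{\rm ss}(R)=\pi R^2\Lambda(R)$. We consider radii with $0<\Lambda<\zeta$ and write $\cA_{\rm ss}(R)$ for the operator \eqref{A}. Here $\cB=0$, and in polar coordinates $\cS$ multiplies $\cos j\varphi$ and $\sin j\varphi$ by
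\[
s_0=-\Lambda'(R)/\zeta,\qquad s_j=\gamma(j^2-1)/(\zeta R^2)\quad(j\ge1).
\]

Two functions of $R$ enter the main theorem. The first, $E(R)$, is the largest eigenvalue of the self-adjoint problem
\begin{equation}\label{Eproblem}
Em=\Delta m+\Lambda m-\Lambda\zeta\phi,\quad \Delta\phi+m=\zeta\phi\quad\text{in }B_R,\qquad \partial_rm=\phi=0\quad\text{on }\partial B_R,
\end{equation}
among functions $m(r)\cos\varphi$. If $E(R)\neq0$, it is an eigenvalue of $\cA_{\rm ss}(R)$ with the even eigenvector $(m,\partial_r\phi/E)$, because $s_1=0$. The second is
\[
F(R)=\frac{\zeta I_1(R\sqrt{\zeta-\Lambda})}{(\zeta-\Lambda)^{3/2}I_1'(R\sqrt{\zeta-\Lambda})}-\frac{R\Lambda}{\zeta-\Lambda},
\]
where $I_1$ is the modified Bessel function. The solution $w$ of
\begin{equation}\label{w}
\Delta w+\Lambda(w-x)=\zeta w\quad\text{in }B_R,\qquad \partial_rw=\cos\varphi\quad\text{on }\partial B_R
\end{equation}
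is $-\Lambda x/(\zeta-\Lambda)$ plus a multiple of $I_1(r\sqrt{\zeta-\Lambda})\cos\varphi$, and its boundary value is $F(R)\cos\varphi$.

We fix a radius $R_0$, put $m_0=\Lambda(R_0)$ and $M_0=M_{\rm ss}(R_0)$, and assume from now on the hypotheses of \cite{RB}:
\begin{itemize}
\item[(H1)] $0<m_0<\zeta$, and $m_0$ does not exceed the fourth Neumann eigenvalue of $-\Delta$ in $B_{R_0}$, counted with multiplicity;
\item[(H2)] $F(R_0)=0$, that is, $w=0$ on $\partial B_{R_0}$, and $F'(R_0)\ne0$;
\item[(H3)] $M_{\rm ss}'(R_0)=\pi R_0\bigl(2m_0+\gamma/R_0+2\pi R_0^2\,p_*'(\pi R_0^2)\bigr)\ne0$.
\end{itemize}
By (H3), the disks near $B_{R_0}$ can be parametrized by their mass $M$.

\begin{rem}
In the arXiv version of \cite[Theorem 4.1]{RB}, condition (H3) is printed with $-\gamma/R_0$ in place of $\gamma/R_0$. We read this as a misprint. Indeed, $E'(R_0)\neq0$ by Lemma \ref{lem:E}, so the derivative $dE/dM$ in the main theorem exists only under (H3).
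\end{rem}

Fix a Fourier mode $\cos j\varphi$ or $\sin j\varphi$, and identify functions in this mode with their radial profiles. Let $e_k(r)$, $k\ge1$, be the Neumann eigenfunctions of $-\Delta$ in this mode, orthonormal in $L^2((0,R),r\,dr)$, with eigenvalues $\mu_1<\mu_2<\dots$. Put
\[
a_k=\mu_k-\Lambda,\qquad b_k=a_k+\frac{\Lambda\zeta}{\mu_k+\zeta}=\mu_k\Bigl(1-\frac{\Lambda}{\mu_k+\zeta}\Bigr),\qquad c_k=\frac{R\,e_k(R)^2}{\mu_k+\zeta}>0.
\]
The $b_k$ increase and are positive, except that $b_1=0$ for $j=0$. Moreover $\sum c_k<\infty$ by Bessel's inequality, since the $e_k/\sqrt{\mu_k+\zeta}$ are orthonormal for an $H^1$ inner product and evaluation at $R$ is bounded on $H^1$. Define
\begin{equation}\label{G}
G_j(\lambda)=\sum_{k}c_k\,\frac{\lambda+a_k}{\lambda+b_k}.
\end{equation}

\begin{lem}\label{lem:ND}
Let $\lambda\notin\{-b_k\}$, $\theta\in\mathbb C$ and $u\in L^2$. In the given mode the problem
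\begin{equation}\label{aux}
\lambda m-\Delta m+\Lambda\Delta\phi=u,\qquad \Delta\phi+m=\zeta\phi,\qquad \partial_rm(R)=0,\qquad \partial_r\phi(R)=\theta
\end{equation}
has a unique solution, and $\phi(R)=G_j(\lambda)\theta+O(\|u\|_{L^2})$ locally uniformly in $\lambda$.
\end{lem}

\begin{proof}
For the coefficients in the basis $e_k$, the problem reads
\begin{equation}\label{coef}
(\lambda+a_k)\hat m_k+\Lambda\zeta\hat\phi_k=\hat u_k,\qquad (\mu_k+\zeta)\hat\phi_k-\hat m_k=R\,e_k(R)\theta.
\end{equation}
Therefore
\[
\hat\phi_k=\frac{(\lambda+a_k)R\,e_k(R)\theta+\hat u_k}{(\mu_k+\zeta)(\lambda+b_k)},\qquad
\hat m_k=\frac{(\mu_k+\zeta)\hat u_k-\Lambda\zeta R\,e_k(R)\theta}{(\mu_k+\zeta)(\lambda+b_k)}.
\]
Both series converge in $H^1$, so $\phi(R)=\sum\hat\phi_ke_k(R)$.
\end{proof}

\begin{lem}\label{lem:E}
We have $G_1(0)=F(R)$. For $R$ near $R_0$, the only zero of $G_1$ with ${\rm Re}\,\lambda>-b_1$ is $E(R)$, and it is simple. The function $E$ is smooth near $R_0$, with $E(R_0)=0$ and $E'(R_0)\ne0$.
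\end{lem}

\begin{proof}
The pair $m=\Lambda(w-x)$, $\phi=w$ solves \eqref{aux} with $\lambda=0$, $u=0$, $\theta=1$. Hence $G_1(0)=F(R)$. Since $a_k<b_k$, each term of \eqref{G} has imaginary part of the same sign as ${\rm Im}\,\lambda$, and has positive derivative on $(-b_1,\infty)$. So $G_1$ has at most one zero with ${\rm Re}\,\lambda>-b_1$, and this zero is real and simple.

By scaling, $R^2\mu_k$ and $R\,e_k(R)$ do not depend on $R$, so $G_1$ is smooth in $(\lambda,R)$. By (H2) and the implicit function theorem, the zero exists for $R$ near $R_0$, is smooth in $R$, and vanishes at $R_0$ with derivative $-F'(R_0)/G_1'(0)\neq0$. By Lemma \ref{lem:ND}, the eigenvalues of \eqref{Eproblem} in $(-b_1,\infty)$ are exactly the zeros of $G_1$ there. So this zero is $E(R)$.
\end{proof}

\begin{thm}\label{thm:disk}
The zero eigenvalue of $\cA_{\rm ss}(R_0)$ has algebraic multiplicity three on even vectors and two on odd vectors. If $M_{\rm ss}'(R_0)<0$, there is no other eigenvalue with ${\rm Re}\,\lambda\ge0$. If $M_{\rm ss}'(R_0)>0$, there is exactly one, $\lambda_+$, and it is positive and simple.
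\end{thm}

\begin{proof}
The operator commutes with the Fourier projections, so we work in one mode. If $(\lambda-\cA_{\rm ss})(m,\rho)=(u,v)$, then \eqref{aux} holds with $\theta=\lambda\rho-v$, and $\phi(R_0)=-s_j\rho$. For $\lambda\notin\{-b_k\}$, Lemma \ref{lem:ND} gives
\begin{equation}\label{disp}
d_j(\lambda)\rho=O(\|u\|_{L^2}+|v|),\qquad\text{where}\quad d_j(\lambda)=\lambda G_j(\lambda)+s_j.
\end{equation}
By the same lemma, $\lambda_0\notin\{-b_k\}$ is an eigenvalue if and only if $d_j(\lambda_0)=0$, and an eigenvector is determined by its component $\rho\ne0$. So there is a single Jordan chain $U_0,\dots,U_{l-1}$. Apply \eqref{disp} to $(m,\rho)=\sum_i(\lambda-\lambda_0)^iU_i$, for which $(u,v)=(\lambda-\lambda_0)^lU_{l-1}$. It follows that the multiplicity $l$ is at most the order of the zero of $d_j$.

Let $j=1$. By Lemma \ref{lem:E}, the only zero of $d_1=\lambda G_1$ with ${\rm Re}\,\lambda\geq 0$ is a double zero at the origin. The vectors $(0,\cos\varphi)$, $(m_0(w-x),0)$ form a chain of length two, and a rotation gives one in the mode $\sin\varphi$.

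Let $j\ne1$. The first three Neumann eigenfunctions of a disk are the constant and two functions with $j=1$. So (H1) gives $0\le a_k<b_k$, except for the constant eigenfunction, which contributes $2(\lambda-m_0)/(\zeta R_0)$ to $d_0$. Consequently
\[
d_0(0)=-\frac{M_{\rm ss}'(R_0)}{\pi\zeta R_0^2},\qquad d_j(0)=s_j>0\quad(j\ge2),
\]
and $d_j(\lambda)-d_j(0)$ is a positive combination of functions $\lambda(\lambda+a)/(\lambda+b)$ with $0\le a\le b$. If ${\rm Re}\,\lambda\ge0$ and ${\rm Im}\,\lambda>0$, each of these has positive imaginary part, because
\[
0<\arg(\lambda+b)\le\arg(\lambda+a)\le\arg\lambda\le\pi/2.
\]
On $(0,\infty)$ each of them increases from $0$ to $\infty$ with positive derivative. Hence in the half-plane ${\rm Re}\,\lambda\ge0$ the function $d_j$ has no zero if $d_j(0)>0$, and has exactly one, positive and simple, if $d_j(0)<0$.

It remains to treat $j=0$, $\lambda=0=-b_1$. By \eqref{coef}, a radial null vector is constant, so it is a multiple of $(\Lambda'(R_0),1)$. The value of $\cM$ on this null vector is $M_{\rm ss}'(R_0)\neq0$. By \eqref{mass} it is not in the range of $\cA_{\rm ss}$, so the multiplicity in this mode is one.
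\end{proof}

\section{Loaded waves and bifurcation of traveling waves}\label{sec:bif}

Consider the domains $\Omega=\{r<R_0+h(\varphi)\}$, where $h$ is small, even and orthogonal to $\cos\varphi$. We identify $B=B_{R_0}$ with $\Omega$ by the map $(r,\varphi)\mapsto(r+\chi(r)h(\varphi),\varphi)$, where $\chi$ is a smooth cutoff equal to $0$ near $0$ and to $1$ near $R_0$. Smooth dependence on parameters is understood after this identification. Put $q=(M,V)$ and $q_0=(M_0,0)$.

\begin{thm}\label{thm:waves}
For every $q$ near $q_0$ there is a locally unique even loaded wave with such a domain, with mass $M$ and with velocity $(V,0)$. It depends smoothly on $q$, and for $V=0$ it is the stationary disk of mass $M$. Its force has the form
\begin{equation}\label{force}
f(M,V)=Vg(M,V),\qquad g(q_0)=0,\qquad g_M(q_0)\ne0,
\end{equation}
with $g$ smooth and even in $V$. Thus near $q_0$ the set $f=0$ consists of the line $V=0$ and a curve $M=M(V)$, where $M(V)$ is smooth and even and $M(0)=M_0$.
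\end{thm}

\begin{proof}
Eliminate $n$ by \eqref{density}. The remaining three equations of \eqref{wave}, for the unknowns $(\Phi,h,f)$, are given by a smooth map, depending smoothly on $q$, between the even parts of
\[
C^{2,\alpha}(\overline B)\times\{h\in C^{2,\alpha}(\partial B):h\perp\cos\varphi\}\times\mathbb R
\quad\text{and}\quad
C^{\alpha}(\overline B)\times C^{1,\alpha}(\partial B)\times C^{\alpha}(\partial B),
\]
where $0<\alpha<1$. Its derivative at the critical disk is
\[
(\phi,h,f)\mapsto(\Delta\phi+m-\zeta\phi,\ \partial_r\phi,\ \phi+\cS h-f\cos\varphi),
\]
where $m-m_0\phi$ is the constant determined by $\cM(m,h)=0$. Up to compact terms this is a Neumann problem together with a periodic second order ODE, with one constraint and one extra unknown. So it is Fredholm of index zero.

Let $(\phi,h,f)$ be in its kernel. Since $\zeta>m_0$, the first two components show that $\phi$ is constant and $m=\zeta\phi$. The nonradial modes of the third component show that $f=0$ and $h$ is constant. Its radial mode gives $m=\Lambda'(R_0)h$. Then $0=\cM(m,h)=M_{\rm ss}'(R_0)h$, so the kernel is trivial by (H3). The implicit function theorem now gives the family. Schauder estimates, applied in turn to the equations for $h$ and $\Phi$, make it $C^\infty$ in the space variables and $q$.

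By uniqueness, the waves with $V=0$ are the stationary disks, and the reflection $x\mapsto-x$ takes the wave $(M,V)$ to the wave $(M,-V)$. This reflection reverses the force, so $f=Vg$ with $g$ smooth and even in $V$. Finally, differentiate the family in $V$ at a disk $B_R$. By \eqref{var}, the $\cos\varphi$ component of $(\dot n,\dot\Phi)$ solves \eqref{aux} with $\lambda=0$, $u=0$, $\theta=1$. Since $s_1=0$, the last equation in \eqref{var} gives
\[
g(M_{\rm ss}(R),0)=\dot f=G_1(0)=F(R).
\]
Now (H2) and (H3) yield \eqref{force}, and we solve $g=0$ for $M$.
\end{proof}

By local uniqueness, the curve $M=M(V)$ is the branch of traveling waves of \cite{RB}, where the same normalization of $h$ is used. We write $\cA(q)$ for the operator \eqref{A} of the wave $q$, and $\cA(V)$ for $\cA(M(V),V)$.

\section{Resolvent of the linearized operator}\label{sec:res}

We use the following standard regularity facts \cite[Ch.~4]{McL}. Let $\Omega$ be smooth and bounded, $\phi\in H^1(\Omega)$ and $\Delta\phi\in L^2(\Omega)$. Then $\partial_\nu\phi\in L^2(\partial\Omega)$ if and only if $\phi|_{\partial\Omega}\in H^1(\partial\Omega)$. If $\partial_\nu\phi\in H^{1/2}(\partial\Omega)$, then $\phi\in H^2(\Omega)$.

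\begin{lem}\label{lem:res}
The following holds for $q$ near $q_0$.
\begin{itemize}
\item[(i)] The pairs $(\lambda,q)$ for which $\lambda$ is not an eigenvalue of $\cA(q)$ form an open set. On this set $(\lambda-\cA(q))^{-1}$ exists, is compact, and is smooth in $(\lambda,q)$ in the operator norm.
\item[(ii)] The eigenvalues of $\cA(q)$ with ${\rm Re}\,\lambda\ge-1$ are bounded uniformly in $q$.
\end{itemize}
\end{lem}

\begin{proof}
Keep $\phi$ as a third unknown. The equation $(\lambda-\cA)(m,\rho)=(u,v)$ becomes two Neumann problems and a periodic ODE:
\begin{align}
\lambda m-\Delta m+\div(m\nabla\psi)+\nabla n\cdot\nabla\phi+n(\zeta\phi-m)&=u, & \partial_\nu m&=-n\cB\rho,\label{r1}\\
-\Delta\phi+\zeta\phi-m&=0, & \partial_\nu\phi&=\lambda\rho-\cB\rho-v,\label{r2}\\
\cS\rho+\phi|_{\partial\Omega}&=0.\label{r3}
\end{align}

(i) Consider the weak form of this system on $X=H^1(\Omega)\times H^1(\Omega)\times H^1(\partial\Omega)$. It is an inner product of $X$ plus terms in which the test functions enter only through their norms in $L^2(\Omega)$ and $L^2(\partial\Omega)$. These terms are compact. So the system defines a Fredholm operator $X\to X^*$ of index zero, which is smooth in $(\lambda,q)$ once $\Omega$ is identified with $B$.

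For $(u,v)\in H$, a weak solution gives a pair in the domain of $\cA$. Indeed, \eqref{r2} gives $\phi|_{\partial\Omega}\in H^1$, then \eqref{r3} gives $\rho\in H^3$, and then \eqref{r1} gives $m\in H^2$. Hence the Fredholm operator is invertible exactly when $\lambda$ is not an eigenvalue. Invertibility is an open condition, inversion is smooth, and $H^1(\Omega)\times H^1(\partial\Omega)$ embeds compactly in $H$. This proves (i).

(ii) The operator $\cS$ is real and symmetric. Choose $K$ so that
\[
Q(\rho):=\int_{\partial\Omega}\rho\,(\cS+K)\bar\rho\,ds\ge c\|\rho\|^2_{H^1(\partial\Omega)},
\]
with $K$ and $c>0$ independent of $q$. Normalize an eigenvector by $\|m\|^2_{L^2}+Q(\rho)=1$, and put
\[
D^2=\int_\Omega\bigl(|\nabla m|^2+|\nabla\phi|^2+\zeta|\phi|^2\bigr)dxdy.
\]
Extend $\rho$ into $\Omega$ with $\|\rho\|_{H^1(\Omega)}\le C$. Test \eqref{r1} with $\bar m$. Test \eqref{r2} with $\bar\phi-K\bar\rho$, whose trace is $-(\cS+K)\bar\rho$. In $L^2(\partial\Omega)$, the function $\cB\rho$ is $O(1)$ and the traces of $m$ and $\phi$ are $O(1+D)$. We obtain
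\[
\lambda\|m\|_{L^2}^2+\|\nabla m\|_{L^2}^2=O(1+D),\qquad
\lambda Q(\rho)+\|\nabla\phi\|_{L^2}^2+\zeta\|\phi\|_{L^2}^2=O(1+D).
\]
Adding gives $|\lambda+D^2|\le C(1+D)$. For ${\rm Re}\,\lambda\ge-1$ this bounds first $D$ and then $|\lambda|$.
\end{proof}

We also recall the basic facts about Riesz projections \cite[\S I.4.6, \S III.6]{Kato}. Let an operator $A$ have compact resolvent, and let a circle $\Gamma$ avoid its spectrum. Then $\frac1{2\pi i}\oint_\Gamma(\lambda-A)^{-1}d\lambda$ commutes with $A$ and projects onto the sum of the generalized eigenspaces of the enclosed eigenvalues. The rank of a projection is locally constant along a norm continuous family.

\section{Linear stability of traveling waves under general perturbations}\label{sec:main}

For a traveling wave with $V\ne0$, the shifts $W_1$, $W_3$ are given by \eqref{vectors}. Let $W_2$ be the vector $(\dot n,\rho)$ obtained by differentiating in $V$ along the branch $M=M(V)$, and let
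\[
W_4=V^{-1}(y\,\partial_xn-x\,\partial_yn,\ x\nu_y-y\nu_x)
\]
be the normalized infinitesimal rotation.

\begin{thm}\label{thm:main}
Assume (H1)--(H3). There is $\delta>0$ such that, for all small $V\neq0$, the spectrum of $\cA(V)$ is discrete and has the following structure.
\begin{itemize}
\item[(i)] The eigenvalues with $|\lambda|<\delta$, counted with algebraic multiplicity, are $0,0,0,0$ and a real number $\lambda(V)$, where
\begin{equation}\label{formula}
\lambda(V)=-\frac{dE}{dM}\Big|_{M=M_0}\,VM'(V)\,\bigl(1+O(V^2)\bigr),\qquad \frac{dE}{dM}\Big|_{M=M_0}\ne0.
\end{equation}
\item[(ii)] We have $\cA W_1=\cA W_3=0$, $\cA W_2=W_1$ and $\cA W_4=W_3$. If $M'(V)\ne0$, then $\lambda(V)$ is nonzero and simple, and $W_1,\dots,W_4$ is a basis of the generalized eigenspace of zero.
\item[(iii)] If $M_{\rm ss}'(R_0)<0$, that is, if $p_*'(\pi R_0^2)<-(\gamma/R_0+2m_0)/(2\pi R_0^2)$, then all the remaining eigenvalues satisfy ${\rm Re}\,\lambda<-\delta$. If $M_{\rm ss}'(R_0)>0$, the same holds with exactly one exception, which is a simple real eigenvalue greater than $\delta$.
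\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1: counting eigenvalues.} By Lemma \ref{lem:res}, $\cA(q)$ has compact resolvent, and $\cA(q_0)=\cA_{\rm ss}(R_0)$ has finitely many eigenvalues with ${\rm Re}\,\lambda\ge-1$. Choose $\delta\in(0,1)$ so that none of them satisfies $-\delta\le{\rm Re}\,\lambda<0$, and so that $\lambda_+>2\delta$ if $\lambda_+$ exists. Remove from the half-plane ${\rm Re}\,\lambda\ge-\delta$ the open disks of radius $\delta$ around $0$ and, if it exists, $\lambda_+$. By Theorem \ref{thm:disk}, what is left contains no eigenvalue of $\cA(q_0)$. By Lemma \ref{lem:res}, it contains no eigenvalue of $\cA(q)$ for $q$ near $q_0$.

The Riesz projections of the removed disks are smooth in $q$ and preserve parity. So the disk around $\lambda_+$ contains one simple eigenvalue, which is real because $\cA(q)$ is real. This proves (iii). The disk $|\lambda|<\delta$ contains three eigenvalues of the even part of $\cA(q)$ and two of the odd part.

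\emph{Step 2: the Jordan chains.} Shifts and rotations take solutions of \eqref{wave} with $f=0$ to solutions with $f=0$. Apply \eqref{key} to the shifts, where $\dot{\mathbf V}=0$, to the rotations, where $\dot{\mathbf V}=(0,V)$, and to the branch, where $\dot{\mathbf V}=(1,0)$. This gives the four relations in (ii). In particular, the odd chain $W_3,W_4$ shows that both small eigenvalues of the odd part vanish.

\emph{Step 3: the even part.} Let $P(q)$ be the Riesz projection of the even part for $|\lambda|<\delta$. By \eqref{mass} we have $\cM(\lambda-\cA)^{-1}=\lambda^{-1}\cM$, hence $\cM P=\cM$. Let $U_V$ and $U_M$ be the vectors $(\dot n,\rho)$ given by the partial derivatives of the family of Theorem \ref{thm:waves}. At every point where $f=0$, Lemma \ref{lem:var} gives
\begin{equation}\label{three}
\begin{gathered}
\cA W_1=0,\qquad \cA U_V=W_1+f_VZ,\qquad \cA U_M=f_MZ,\\
\cM(W_1)=\cM(U_V)=\cM(Z)=0,\qquad \cM(U_M)=1.
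\end{gathered}
\end{equation}
At $q_0$ we have $f_V=f_M=0$ by \eqref{force}, so there $W_1,U_V,U_M$ lie in the range of $P$. They are linearly independent: apply first $\cM$ and then $\cA$ to a linear relation. By continuity, $PW_1,PU_V,PU_M$ is a basis of the range of $P(q)$ for all $q$ near $q_0$. Write
\[
PZ=\beta\,PW_1+a\,PU_V+\sigma\,PU_M,
\]
where $\beta,a,\sigma$ are smooth real functions of $q$. Where $f=0$, applying $\cM$ shows that $\sigma=0$. Applying $P$ to \eqref{three}, we find that on the set $f=0$ the matrix of $\cA$ in this basis is
\begin{equation}\label{matrix}
\begin{pmatrix}0&1+\beta f_V&\beta f_M\\ 0&af_V&af_M\\ 0&0&0\end{pmatrix}.
\end{equation}
Its eigenvalues are $0$, $0$ and $af_V$.

\emph{Step 4: comparing the two curves.} On the line $V=0$, for $M\ne M_0$, the number $E$ is a small nonzero eigenvalue of the even part, by Lemma \ref{lem:E}. Hence $E=af_V=ag$ on this line. Since $g(q_0)=0$,
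\[
(ag_M)(q_0)=\frac{dE}{dM}\Big|_{M=M_0}=\frac{E'(R_0)}{M_{\rm ss}'(R_0)}\neq0.
\]
On the branch, differentiating $f(M(V),V)=0$ gives $f_V=-f_MM'(V)=-g_M\,VM'(V)$. Therefore
\[
\lambda(V)=af_V=-\omega(V)\,VM'(V),\qquad\text{where}\quad\omega(V)=(ag_M)(M(V),V).
\]
The reflection $x\mapsto-x$ conjugates $\cA(V)$ to $\cA(-V)$, so $\lambda(V)$ is even in $V$, as is $VM'(V)$. We may thus replace $\omega(V)$ by $\frac12(\omega(V)+\omega(-V))=\omega(0)+O(V^2)$. This proves (i).

If $M'(V)\ne0$, then $\lambda(V)\ne0$ by \eqref{formula}. So $\lambda(V)$ is simple and zero has multiplicity four. The even chain $W_1,W_2$ and the odd chain $W_3,W_4$ then form a basis of its generalized eigenspace, which completes (ii).
\end{proof}

Part (i) does not require $M'(V)\ne0$. It shows that this assumption, made in \cite{RB}, is exactly what distinguishes multiplicity four from multiplicity five. Since $M(V)$ is even, \eqref{formula} also gives
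\[
\lambda(V)=-\frac{dE}{dM}\Big|_{M=M_0}M''(0)\,V^2+O(V^4).
\]
The sign of $M''(0)$ is a separate question, which is studied numerically in \cite{RB,SRB} and is not addressed here.

\end{document}
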